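\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\PConf}{PConf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\ncFin}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Configuration spaces of manifolds with flows]{A short proof of finite generation for configuration spaces of manifolds with flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a connected orientable manifold of finite type and dimension at least two, equipped with a vector field that has no zeros. Ellenberg and Wiltshire-Gordon proved that the groups $H^i(\PConf^n M,k)$ form a finitely generated module over the category $\ncFin$ of noncommutative finite sets. We give a short proof that uses only textbook topology. The action is obtained by letting singular cycles flow for constant times, and finite generation comes from counting dimensions.
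\end{abstract}

\maketitle

For a smooth manifold $M$ and a finite set $X$, let $\PConf^X M\subseteq M^X$ be the space of injections $X\to M$. When $X=[n]=\{1,\ldots,n\}$, this is the {\em ordered configuration space} $\PConf^n M$.

The cohomology of these spaces is representation stable, by work of Church \cite{Church}. In the formulation of Church, Ellenberg, Farb, and Nagpal \cite{CEF,CEFN}, it is finitely generated in each degree over the category $\FI$ of finite sets and injections. Their proof combines Totaro's spectral sequence \cite{Totaro} with the Noetherian property of $\FI$-modules. Later proofs use the spectral sequence of a stratification \cite{Petersen}, or semi-simplicial resolutions and $\FI$-hyperhomology \cite{MW}.

A vector field without zeros lets one split a point of a configuration into several, as in the work of Berrick, Cohen, Wong, and Wu \cite{BCWW} and of Cantero and Palmer \cite{CP}. Ellenberg and Wiltshire-Gordon \cite{EWG} organized these operations into a module structure on cohomology; an algebraic counterpart for projective varieties is given by Pagaria \cite{Pagaria}. The proof in \cite{EWG} replaces $\PConf^n M$ by a homotopy equivalent space of embedded disks, and then quotes \cite{CEF} for finite generation.

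The purpose of this note is to prove both halves of that theorem directly. We need no spaces of embeddings, no spectral sequence, and no Noetherian property. The only outside tools are flow boxes, the K\"unneth formula, and the Thom isomorphism.

The module structure is over Pirashvili and Richter's \textbf{category of noncommutative finite sets} $\ncFin$ \cite{PR}. A morphism $f\colon X\to Y$ in $\ncFin$ is a function between finite sets, each of whose fibers has been totally ordered. The fibers of a composite $gf$ are ordered lexicographically: $x$ precedes $x'$ if $f(x)$ precedes $f(x')$ in their fiber of $g$, or if $f(x)=f(x')$ and $x$ precedes $x'$ in their fiber of $f$. Fix a field $k$. An {\em $\ncFin$-module} is a functor $V$ from $\ncFin$ to $k$-vector spaces, and it is {\em finitely generated} if the images of finitely many vectors under the morphisms of $\ncFin$ span every $V(X)$.

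Our hypotheses are those of \cite{EWG}:
\begin{equation}
\mbox{$M$ is a connected orientable smooth manifold of finite type and dimension $d\geq 2$.} \label{eq:assume} \tag{$\ast$}
\end{equation}
Finite type is used only to know that each $H^j(M,k)$ is finite dimensional. We take $M$ to have no boundary, since passing to the interior does not change the homotopy type of $\PConf^n M$. Given $i\geq 0$, put $e=2i$ if $d=2$, and $e=i$ if $d\geq 3$.

\begin{thm}[{\cite[Theorem 1]{EWG}}]\label{thm:main}
Suppose that $M$ satisfies \eqref{eq:assume} and has a nowhere-vanishing vector field. For every field $k$ and every $i\geq 0$, the assignment $X\mapsto H^i(\PConf^X M,k)$ extends to a finitely generated $\ncFin$-module.
\end{thm}

The proof shows that injections act in the usual way, by pulling back along the maps that forget and relabel points, and that generators can be found on sets of size at most $e+1$. It also supplies the degree bound in the following consequence.

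\begin{cor}[{\cite[Corollary 5]{EWG}}]\label{cor:dims}
Under the same hypotheses, $\dim H^i(\PConf^n M,k)$ is given for all $n>0$ by a polynomial in $n$ of degree at most $e$.
\end{cor}

\begin{rem}
The idea of separating points along the flow is not new. It is suggested, without details, at the start of \cite[\S2]{EWG} as a way to obtain an action up to homotopy. Our simplification is to apply it to one singular cycle at a time. A cycle is compact, so the flow times can be constants, and composing two operations amounts to adding their times. The larger saving is in finite generation: once $\ncFin$ acts, a crude bound on Betti numbers replaces the representation stability theorem.
\end{rem}

\section{Growth of $\ncFin$-modules}\label{sec:growth}

We begin with the algebra. The following lemma can be deduced from the Dold--Kan correspondence, as in \cite[Lemma 10]{EWG}, and it has an analogue for $\FI\#$-modules \cite[Theorem 4.1.7]{CEF}. We prove it directly by collapsing points onto a basepoint, a device familiar from the theory of cross-effects \cite{Pirashvili}.

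\begin{lem}\label{lem:growth}
Let $V$ be an $\ncFin$-module with finite-dimensional values, and suppose $\dim V[n]=O(n^r)$ for an integer $r\geq 0$. Then $V$ is generated by $V[0],\ldots,V[r+1]$, and so is finitely generated.
\end{lem}

\begin{proof}
Fix $m>r+1$, and let $W\subseteq V[m]$ be the span of the images of all morphisms from sets of size less than $m$. By induction on $m$, it suffices to show that $W=V[m]$. Suppose instead that $v\in V[m]\setminus W$.

For each $m$-element subset $A\subseteq[n]$ containing $1$, let $\iota_A\colon[m]\to[n]$ list $A$ in increasing order. Let $\pi_A\colon[n]\to[m]$ be inverse to $\iota_A$ on $A$ and send everything else to $1$, with its fibers ordered in any way. Then $\pi_A\iota_A$ is the identity. If $A\neq B$, then $\pi_B\iota_A\colon[m]\to[m]$ takes the value $1$ at least twice. It therefore factors in $\ncFin$ through a smaller set, namely its image, and so $\pi_B\iota_Av\in W$.

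Applying $\pi_B$ to a linear relation $\sum_A\lambda_A\,\iota_Av=0$ now gives $\lambda_Bv\in W$, whence $\lambda_B=0$. Thus the vectors $\iota_Av$ are independent, and $\dim V[n]\geq\binom{n-1}{m-1}$ for all $n\geq m$. Since $m-1>r$, this is a contradiction.
\end{proof}

\section{Spreading a cycle along the flow}\label{sec:flow}

\subsection{Set-up}
Fix a smooth nowhere-vanishing vector field $\xi$ on $M$. Write $q+\tau$ for the point reached from $q\in M$ by following $\xi$ for time $\tau\in\R$. This is defined and smooth on an open neighborhood of $M\times\{0\}$, and
\begin{equation}\label{eq:flow}
(q+\sigma)+\tau=q+(\sigma+\tau)
\end{equation}
whenever the left side is defined. Because $\xi$ has no zeros, each point lies in a {\em flow box}, that is, a chart in which $\xi$ is the first coordinate vector field. See \cite[Theorems 9.12 and 9.22]{Lee} for these facts.

\begin{lem}\label{lem:short}
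For each compact $K\subseteq\PConf^Y M$ there is an $\varepsilon_K>0$ such that, for all $p\in K$, the map $(y,\tau)\mapsto p(y)+\tau$ is defined and injective on $Y\times(-\varepsilon_K,\varepsilon_K)$.
\end{lem}

\begin{proof}
By compactness, it is enough to treat all $p$ near a given configuration $p_0$. Put the points $p_0(y)$ in disjoint flow boxes. For $p$ near $p_0$ and $\tau$ near $0$, the point $p(y)+\tau$ stays in the box labeled $y$, where it is the translate of $p(y)$ by $\tau$ along the first axis. So it determines both $y$ and $\tau$.
\end{proof}

\subsection{The action of $\ncFin$}
A \textbf{schedule} for a morphism $f\colon X\to Y$ of $\ncFin$ is a function $t\colon X\to\R$ that is strictly increasing on each fiber of $f$. Call it {\em $K$-small} if $|t(x)|<\varepsilon_K$ for all $x$. Since $x\mapsto(f(x),t(x))$ is injective, Lemma~\ref{lem:short} shows that a $K$-small schedule defines a continuous map
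$$
f_t\colon K\longrightarrow\PConf^X M,\qquad f_t(p)(x)=p(f(x))+t(x).
$$
The $K$-small schedules form a nonempty convex subset of $\R^X$, so these maps are all homotopic.

\begin{prop}\label{prop:action}
The assignment $X\mapsto H^i(\PConf^X M,k)$ extends to an $\ncFin$-module.
\end{prop}

\begin{proof}
Cohomology over $k$ is dual to homology, so we may construct a contravariant action on homology. A singular cycle $c$ in $\PConf^Y M$ has compact support, so the class $[f_t(c)]$ is the same for all sufficiently small schedules $t$. Set
$$
f^*[c]=[f_t(c)]\in H_i(\PConf^X M,k).
$$
Any finite collection of chains is carried by a single compact set $K$, on which a single $f_t$ induces a chain map. Hence $f^*$ is well defined on homology and is linear. If $f$ is injective we may take $t=0$, so $f^*$ is induced by $p\mapsto p\circ f$. In particular, identities act as identities.

Now let $g\colon Y\to Z$ be a second morphism, and let $c$ be a cycle carried by a compact set $K\subseteq\PConf^Z M$. Fix a $K$-small schedule $s$ for $g$. Choose a $g_s(K)$-small schedule $t$ for $f$, so close to $0$ that $|s(f(x))+t(x)|<\varepsilon_K$ for all $x$, and that
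$$
s(f(x))<s(f(x'))\quad\Longrightarrow\quad s(f(x))+t(x)<s(f(x'))+t(x').
$$
Then $s\circ f+t$ is strictly increasing for the lexicographic order on each fiber of $gf$, so it is a $K$-small schedule for $gf$. By \eqref{eq:flow},
$$
f_t\circ g_s=(gf)_{s\circ f+t}\quad\mbox{on $K$.}
$$
Therefore $f^*g^*[c]=(gf)^*[c]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to bound the Betti numbers. We add one point at a time, in the manner of Fadell and Neuwirth \cite{FN}, and use the long exact sequence for the complement of a submanifold, as Eastwood and Huggett \cite{EH} do for graph configuration spaces. We need the Thom isomorphism in the following form \cite[\S\S10--11]{MS}: if $S$ is a codimension-$d$ submanifold of a manifold $E$, closed as a subset and with oriented normal bundle, then $H^j(E,E\setminus S;k)\cong H^{j-d}(S,k)$.

\begin{lem}\label{lem:betti}
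If $M$ satisfies \eqref{eq:assume}, then $\dim H^i(\PConf^n M,k)$ is finite for each $n$, and is $O(n^e)$.
\end{lem}

\begin{proof}
Write $F_n=\PConf^n M$, and suppress the coefficients. The space $F_{n+1}$ is the complement in $F_n\times M$ of the graphs of the $n$ coordinate maps $F_n\to M$. These graphs are disjoint closed copies of $F_n$. Their normal bundles are pulled back from $TM$, and so are orientable of rank $d$. The pair $(F_n\times M,F_{n+1})$ therefore gives an exact sequence
$$
H^i(F_n\times M)\longrightarrow H^i(F_{n+1})\longrightarrow H^{i+1-d}(F_n)^{\oplus n}.
$$
Let $P_n=\sum_j\dim H^j(F_n)\,u^j$. We have $P_0=1$. As $M$ is connected and of finite type, $P_1=1+R$ for a power series $R$ with finite coefficients and no constant term. The exact sequence and the K\"unneth formula give $P_{n+1}\leq(1+R+nu^{d-1})P_n$, coefficient by coefficient. By induction $P_n$ has finite coefficients, and for $n\geq1$,
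$$
P_n\;\leq\;(1+R+nu^{d-1})^n\;\leq\;\sum_{a,b\geq0}n^{2a+b}\,u^{(d-1)a}R^b,
$$
because the multinomial coefficient of $(nu^{d-1})^aR^b$ is at most $n^{a+b}$. Only the finitely many pairs $(a,b)$ with $(d-1)a+b\leq i$ contribute to $u^i$, and each of them has $2a+b\leq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:action} provides the $\ncFin$-module. By Lemma~\ref{lem:betti}, it satisfies the hypothesis of Lemma~\ref{lem:growth} with $r=e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dims}]
We argue as in \cite{EWG}. Weakly monotone maps $[m]\to[n]$ have naturally ordered fibers, so the spaces $V[n]=H^i(\PConf^n M,k)$ with $n>0$ form a cosimplicial vector space. The Dold--Kan correspondence \cite[\S8.4]{Weibel} gives $\dim V[n]=\sum_{j\geq0}a_j\binom{n-1}{j}$, where $a_j\geq0$ is the dimension of the $j$th term of the normalized complex. Lemma~\ref{lem:betti} forces $a_j=0$ for $j>e$.
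\end{proof}

The embedded disks of \cite{EWG} also yield a refinement for manifolds with several vector fields. This too can be seen on cycles. Let $\Fin$ be the category of finite sets and all functions.

\begin{thm}[{\cite[Theorem 26, $l\geq2$]{EWG}}]\label{thm:refined}
Suppose that $M$ satisfies \eqref{eq:assume} and has two vector fields $\xi,\eta$ that are linearly independent at every point. Then the $\ncFin$-module defined by $\xi$ descends to a finitely generated $\Fin$-module.
\end{thm}

\begin{proof}
We must show that $f^*$ does not depend on the orders on the fibers of $f\colon X\to Y$. For $\tau=(\tau_1,\tau_2)$ near $0\in\R^2$, let $q+\tau$ be the result of following $\xi$ for time $\tau_1$ and then $\eta$ for time $\tau_2$. The map $(q,\tau)\mapsto(q,q+\tau)$ has injective derivative at each point $(q,0)$, so it is injective nearby. Moreover, the points $p(y)+\tau$ for different $y$ stay in disjoint open sets when $p$ is near a given configuration and $\tau$ is near $0$. By compactness, Lemma~\ref{lem:short} holds with a small open disk $D\subseteq\R^2$ about $0$ in place of the interval.

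The formula for $f_t\colon K\to\PConf^X M$ thus makes sense for every $t\colon X\to D$ that is injective on each fiber of $f$. These $t$ form the path-connected space $\prod_{y\in Y}\PConf^{f^{-1}(y)}D$, so all the maps $f_t$ are homotopic. Identifying $\R$ with $\R\times\{0\}$, we find among these $t$ all sufficiently small schedules for every ordering of the fibers.
\end{proof}

\begin{rem}
Our action agrees with that of \cite{EWG}. For $0<\delta<\varepsilon_K$, sending $p\in K$ to the arcs $(\tau,y)\mapsto p(y)+\delta\tau$, $|\tau|\leq1$, lifts $K$ to their space of embedded $1$-disks. Restricting to subintervals that represent $f$, with centers $b(x)$, and then evaluating at the centers gives exactly $f_{\delta b}$. Their construction also provides a strict action on spaces. Ours does not, and Theorems~\ref{thm:main} and~\ref{thm:refined} do not require one.
\end{rem}

\end{document}
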